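\documentclass{amsart}
\usepackage{amssymb,tikz,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\inv}{\operatorname{inv}}
\newcommand{\dom}{\trianglelefteq}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The transition matrix between the Specht and web bases detects dominance order and has negative entries beyond $\mathfrak{sl}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the matrix that expands the Specht basis of a rectangular representation of the symmetric group in a basis of $\mathfrak{sl}_r$ webs. For $r=2$ this matrix is nonnegative, and its nonzero entries are governed by directed paths in the tableau graph. Both properties were conjectured to persist for $\mathfrak{sl}_3$. We prove that for every $r$ the matrix is unitriangular with respect to dominance order and is positive on every covering pair. Thus dominance order is exactly the order generated by the nonzero entries, and the conjectured vanishing along the tableau graph fails. We then prove that for every $r\geq 3$ the matrix has negative entries once the rectangle is long enough. In fact their size grows faster than any polynomial in the length of the rectangle. This disproves the nonnegativity conjecture for Kuperberg's $\mathfrak{sl}_3$ web basis.
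\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two bases of the irreducible representation of $S_{rn}$ whose Young diagram has $r$ rows of length $n$. One consists of the Specht vectors $v_T$ and the other of vectors $w_T$ attached to planar graphs called $\mathfrak{sl}_r$ webs. Both are indexed by standard Young tableaux. We ask which of the coefficients in
\[
v_T=\sum_S c_{S,T}\,w_S
\]
vanish, and what signs the others have.

For $r=2$ the webs are noncrossing matchings and the answer is known. Russell and Tymoczko strengthened a triangularity theorem of Garsia--McLarnan \cite{GM} by showing that $c_{S,T}=0$ unless there is a directed path from $S$ to $T$ in the tableau graph \cite{RT1}. Rhoades proved that the entries are nonnegative \cite{Rh}, and Im--Zhu proved that they are positive whenever such a path exists \cite{IZ}. Hwang--Jang--Oh gave a combinatorial model for the entries \cite{HJO}, and Heard--Kujawa extended positivity to Hecke algebras and all two-row shapes \cite{HK}.

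Russell and Tymoczko conjectured that their theorem extends to $\mathfrak{sl}_3$, and perhaps to every $\mathfrak{sl}_r$, and that nonnegativity extends to $\mathfrak{sl}_3$ as well \cite{RT1}. Rhoades reported computational evidence for nonnegativity when $r=3$ \cite{Rh}. The strongest earlier result that we know for $r=3$ is that the matrix is unitriangular with respect to an order called shadow containment \cite{RT2}. That paper again conjectures triangularity for the order coming from the tableau graph. We settle both the vanishing question and the sign question.

Our first main result is Theorem \ref{theorem: exact order}, which holds for every $r$. It says that $c_{S,T}=0$ unless $S\dom T$ in dominance order, and that $c_{S,T}\geq 1$ whenever $T$ covers $S$. No partial order can therefore force more entries to vanish. When $r=2$ this recovers the theorem of \cite{RT1}. When $r=3$ it sharpens that of \cite{RT2}, since shadows record only the difference between the first and third rows of each initial subtableau. It also shows that the tableau order conjecture is false for all $r,n\geq 3$ (Corollary \ref{corollary: tableau order fails}). For $\mathfrak{sl}_3$ we find further vanishing entries, with one condition for each interval of boundary points (Corollary \ref{corollary: intervals}).

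Our second main result is Theorem \ref{theorem: negative}. Let $r=3$ and let $T$ be the tableau filled row by row. For each $m\geq 4$ there is a constant $\delta>0$ such that for every large $n$ some entry satisfies
\[
c_{S,T}\leq -\delta\, n^{(m-1)^2}.
\]
The same entries occur for every $r>3$, and no change of signs of the basis vectors makes the matrix nonnegative.

The proof compares both bases with a third, the dual canonical basis. The web of $T$ is a triangular piece of the honeycomb lattice. We choose $S$ so that the dual canonical vector of $S$ occurs in this web with multiplicity at least of order $n^{(m-1)^2}$, while its coefficient in $v_T$ is only $O(n^{2m})$. A discrete Stokes formula shows that this vector occurs in no other web except that of $S$. So the coefficient of $w_S$ must cancel the excess.

Several of our tools come from earlier work. Leading-term theorems for webs are due to Khovanov--Kuperberg \cite{KK}, Westbury \cite{We}, Fontaine \cite{Fo} and Fontaine--Kamnitzer--Kuperberg \cite{FoKK}, and the vanishing half of Theorem \ref{theorem: exact order} is a short step from these. Exchanging two colors along a path is the classical Kempe change, which Bo et al.\ use to study leading terms of webs \cite{Bo}. Khovanov--Kuperberg discovered that $\mathfrak{sl}_3$ webs need not be dual canonical \cite{KK}, and Robert characterized when this happens \cite{Ro}. Goertzen--Lacabanne--Tubbenhauer--Vaz recently used strips of hexagons to produce large Kazhdan--Lusztig $\mu$-coefficients \cite{GLTV}. The colorings that we count are modeled on the honeycombs of Knutson--Tao \cite{KT}.

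We do not determine every zero entry when $r\geq3$, nor the smallest $n$ for which a negative entry appears.

\section{Preliminaries on Tableaux and Webs}\label{section: preliminaries}

\subsection{Tableaux, words, and Specht vectors}

Fix $r\geq2$ and $n\geq1$, put $N=rn$, and write $[k]=\{1,\dots,k\}$. A \emph{word} is a sequence $u=u_1\cdots u_N$ in which each letter of $[r]$ occurs $n$ times. Let $\inv(u)$ be the number of pairs $p<p'$ with $u_p>u_{p'}$. We identify a standard tableau $T$ of the $r\times n$ rectangle with the word whose letter $T_p$ is the row containing $p$, and we call such words \emph{standard}.

For a set $I$ of positions let $H_k^I(u)$ be the number of $p\in I$ with $u_p\leq k$. We abbreviate $H_k^{[p]}$ to $H_k^p$. \emph{Dominance order} is defined by
\[
u\dom u' \quad\Longleftrightarrow\quad H_k^p(u)\leq H_k^p(u')\ \text{ for all $k$ and $p$.}
\]
Exchanging a letter with a larger letter to its right moves a word strictly down in this order. Dominance order is the reverse of Bruhat order on words, so $\inv$ strictly increases as we move down.

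The \emph{tableau order} is the reachability order of the tableau graph of \cite{RT1,RT2}. It has an edge $S\to T$ when $S$ and $T$ are standard and $T$ is obtained by exchanging adjacent letters $S_p>S_{p+1}$. Each edge decreases $\inv$ by one. For $r=2$ the tableau order coincides with dominance order.

Words are the same as tabloids, and we write $x^u$ for the basis vector of the tabloid $u$. The Specht vector of $T$ is
\[
v_T=\sum_{\sigma\in Col(T)}\operatorname{sign}(\sigma)\,x^{\sigma\cdot T}.
\]
The coefficient of $x^T$ is $1$. If $x^u$ occurs in $v_T$, then $u\dom T$ and $u$ has distinct letters on the entries of each column of $T$ \cite[Chapter 2]{Sa}. If we read $x^u$ as $e_{u_1}\otimes\cdots\otimes e_{u_N}$, the Specht module is the space of $SL_r$-invariants in $(\mathbb{C}^r)^{\otimes N}$.

\subsection{Webs and colorings}

A \emph{web} is a directed plane graph in the upper half-plane, with edges labeled by $1,\dots,r-1$, that meets the axis in univalent vertices $1,\dots,N$. We identify an edge labeled $k$ with the reversed edge labeled $r-k$. Each boundary edge has label $1$ when directed away from the axis. Each interior vertex, after some edges are reversed, is a source or a sink whose labels sum to $r$.

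A \emph{coloring} assigns a $k$-element subset of $[r]$ to each edge labeled $k$, and reversing an edge complements its subset. We require that the subsets partition $[r]$ at each interior vertex, when it is presented as a source or sink as above. The colors of the boundary edges form the \emph{boundary word} of the coloring. Let $A(G,u)$ be the number of colorings of $G$ with boundary word $u$. Up to an overall sign, the $SL_r$-invariant represented by $G$ is
\[
\sum_u(-1)^{\inv(u)}A(G,u)\,x^u
\]
\cite[Lemma 5.4]{FLL}. We will use two standard ways of looking at a coloring.
\begin{itemize}
\item \emph{Heights.} Give the unbounded face height $0\in\ZZ^r/\ZZ(1,\dots,1)$, and add $e_K=\sum_{k\in K}e_k$ on crossing an edge colored $K$ from its left to its right. The vertex condition says that this is well defined. The face between boundary vertices $p$ and $p+1$ has height $e_{u_1}+\cdots+e_{u_p}$.
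\item \emph{Two-colored paths.} Fix colors $a\neq b$. The edges whose subset contains exactly one of them form disjoint cycles and paths. Each path joins a boundary letter $a$ to a boundary letter $b$. Exchanging $a$ and $b$ along one path gives another coloring.
\end{itemize}

\subsection{The web basis and the transition matrix}

Let $T$ be standard. For each $k<r$ match the letters $k$ and $k+1$ of $T$ like opening and closing parentheses. Draw each matched pair as a semicircle labeled $k$ and directed left to right, which we call an \emph{arc of type $k$}. Perturb the arcs slightly if three meet at a point. At each letter $k$ with $1<k<r$, lift the common endpoint of the two arcs off the axis and join it to the axis by a boundary edge. Where arcs of types $k<l$ cross, replace the crossing by two vertices and a rung labeled $l-k$: the incoming edge $l$ splits into the outgoing edge $k$ and the rung, and the rung merges with the incoming edge $k$ to form the outgoing edge $l$. Call the resulting web $G_T$.

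For $r=2$ these webs are the noncrossing matchings. For $r=3$ they are exactly Kuperberg's non-elliptic webs \cite{Ku,KK}, \cite[Theorem 4.9]{Ty}. The construction for general $r$ appears in \cite{RT3,Bo} and is closely related to those of \cite{Fo,We}. We include a proof of the following leading-term property because we will need its case of equality.

\begin{lemma}\label{lemma: leading term}
The webs $G_T$ satisfy:
\begin{enumerate}
\item[(W1)] $A(G_T,T)=1$;
\item[(W2)] if $A(G_T,u)\neq0$ then $u\dom T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be the shape formed by the entries $1,\dots,p$ of $T$. A generic vertical line between $p$ and $p+1$ meets $\lambda_k-\lambda_{k+1}$ arcs of type $k$ and no other edges. Given a coloring with boundary word $u$, compute the height at the foot of this line in two ways. Comparing coordinate sums gives
\[
e_{u_1}+\cdots+e_{u_p}=\lambda_r(1,\dots,1)+\sum_K e_K,
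\]
where $K$ runs over the subsets on the edges met. Hence
\begin{equation}\label{equation: cut}
H_k^p(u)=k\lambda_r+\sum_K|K\cap[k]|\ \leq\ k\lambda_r+\sum_K\min(k,|K|)=H_k^p(T).
\end{equation}
This is (W2). If $u=T$, equality forces the subset $[k]$ on every edge of every arc of type $k$. This assignment extends uniquely to the rungs and boundary edges, which proves (W1).
\end{proof}

We call the coloring in (W1) the \emph{leading coloring}. Define
\[
w_T=\sum_u(-1)^{\inv(u)-\inv(T)}A(G_T,u)\,x^u .
\]
By Lemma \ref{lemma: leading term} these vectors form a basis of the Specht module, and we define the transition matrix by $v_T=\sum_Sc_{S,T}w_S$. An equivariant identification of the Specht module with web space is unique up to scaling, and requiring ones on the diagonal fixes the sign of each web. So for $r=2,3$ this is the matrix studied in \cite{RT1,RT2,Rh}.

\section{Dominance order and vanishing entries}\label{section: order}

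In this section we identify the partial order generated by the nonzero entries. We first describe the covering relations among standard tableaux. The next lemma is a form of the chain property of Bj\"orner--Wachs \cite{BW}.

\begin{lemma}\label{lemma: covers}
Let $S\dom T$ be distinct standard words. There are positions $i<j$, in different columns of $T$, such that
\begin{itemize}
\item $T_i<T_j$, and no letter strictly between positions $i$ and $j$ lies in the range $[T_i,T_j]$;
\item the word $U$ obtained by exchanging $T_i$ and $T_j$ is standard, and $S\dom U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be the first position where $S$ and $T$ differ. Put $a_0=T_p$ and $b=S_p$, so that $a_0<b$, and let $\mu$ be the shape of the common prefix. Let $j>p$ be the least entry of $T$ whose row lies in $(a_0,b]$ and whose column is at most $\mu_{a_0}$. There is such an entry, since the box containing $p$ in $S$ qualifies. Put $c=T_j$. Let $a$ be the largest letter in $[a_0,b]$ that $T$ has in positions $p,\dots,j-1$, and let $i$ be its last occurrence there.

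The column of $i$ exceeds $\mu_{a_0}$. This is clear if $a=a_0$, and otherwise it follows from the choice of $j$. So $i$ lies strictly to the right of $j$, and since $i<j$ we have $a<c$. By construction no letter in $[a,b]$ occurs strictly between $i$ and $j$.

Now let $i\leq t<j$. In the shape formed by the first $t$ entries of $T$, the box of $i$ is removable and the box of $j$ is addable. These boxes are in different columns, so we may do both. Hence $U$ is standard.

Finally $H_k^t(U)=H_k^t(T)$ except when $a\leq k<c$ and $i\leq t<j$, where it is one less. For such $k$ and $t$, the word $T$ has no letter of $(k,b]$ in positions $p,\dots,t$, while $S$ has one at position $p$. Therefore
\[
H_k^t(T)-H_k^t(S)\geq H_b^t(T)-H_b^t(S)+1\geq1,
\]
and $S\dom U$.
\end{proof}

The proof of our first main theorem uses only (W1) and (W2), so it applies to any family of webs with those two properties.

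\begin{theorem}\label{theorem: exact order}
For all $r$ and $n$ we have $c_{T,T}=1$, and $c_{S,T}=0$ unless $S\dom T$. If $T$ covers $S$ in dominance order on standard tableaux, then
\[
c_{S,T}=A(G_T,S)\geq1 .
\]
Consequently the transition matrix is upper-triangular for a total order if and only if that order extends dominance order.
\end{theorem}

\begin{proof}
Suppose that $c_{S,T}\neq0$ for some $S$ not dominated by $T$, and take $S$ maximal with this property. By (W1) and (W2) the coefficient of $x^S$ in $\sum_Uc_{U,T}w_U$ is $c_{S,T}$. But $x^S$ does not occur in $v_T$, a contradiction. So for all standard $S\dom T$ the coefficient of $x^S$ in $v_T$ is
\begin{equation}\label{equation: system}
\sum_{S\dom U\dom T}(-1)^{\inv(S)-\inv(U)}A(G_U,S)\,c_{U,T}.
\end{equation}
Taking $S=T$ gives $c_{T,T}=1$.

Now let $T$ cover $S$. By Lemma \ref{lemma: covers}, $S$ is obtained by exchanging letters $a<c$ at positions $i<j$ with no letter of $[a,c]$ between them. Thus $\inv(S)=\inv(T)+1$. The word $S$ has the letter $c$ twice on the column of $T$ containing $i$, so $x^S$ does not occur in $v_T$. Then \eqref{equation: system} gives $c_{S,T}=A(G_T,S)$.

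It remains to find one coloring with boundary word $S$. Consider the paths colored $a$ and $c$ in the leading coloring. Each has the letter $a$ at its left end, since otherwise exchanging colors along it would violate (W2). So $i$ is a left end, $j$ is a right end, and no path ends between them. The paths are disjoint, so one of them joins $i$ to $j$. Exchanging colors along it gives the required coloring.
\end{proof}

This answers the conjectures of \cite{RT1,RT2} about the tableau order.

\begin{corollary}\label{corollary: tableau order fails}
If $r,n\geq3$, there are $S$ and $T$ that are incomparable in the tableau order and have $c_{S,T}>0$. In particular some total order extending the tableau order does not make the matrix triangular.
\end{corollary}

\begin{proof}
For $r=n=3$ take
\[
S=121312233,\qquad T=121213233 .
\]
In general append $4^3\cdots r^3(12\cdots r)^{n-3}$ to both words. They differ by exchanging positions $4$ and $6$, and $\inv(S)=\inv(T)+1$. So $T$ covers $S$ and $c_{S,T}>0$. A path between them in the tableau graph would be a single edge, but the exchanged positions are not adjacent.
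\end{proof}

Although no better partial order exists, more entries do vanish. For the rest of this section let $r=3$. For an interval $I$ of positions let $\lambda^I(T)$ be the shape of the rectification of the skew tableau formed by the entries of $T$ in $I$. By Schensted's theorem \cite[Chapter 3]{Fu}, the first row of $\lambda^I(T)$ has the length of a longest weakly decreasing subsequence of the word $T|_I$. Its number of rows is the length of a longest strictly increasing subsequence.

For a partition $\mu$ of $|I|$, let $F(I,\mu)$ be the subspace of the Specht module consisting of the vectors that involve only words $u$ with $H_k^I(u)\leq\mu_1+\cdots+\mu_k$ for all $k$. The next lemma is a version of Kuperberg's filtration by cut weights \cite{Ku}.

\begin{lemma}\label{lemma: intervals}
The vectors $w_T$ with $\lambda^I(T)\dom\mu$ form a basis of $F(I,\mu)$.
\end{lemma}

\begin{proof}
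First let $I=[p]$. These vectors lie in $F(I,\mu)$ by (W2). Conversely, suppose that a combination of webs involves some $w_T$ for which $\lambda^I(T)\dom\mu$ fails. If $T$ is maximal among such terms, then $x^T$ occurs in the combination, which therefore lies outside $F(I,\mu)$.

Rotating a non-elliptic web corresponds to promotion of its tableau \cite[Theorem 2.5]{PPR}. After $i$ promotions, the first $p$ entries form the rectification of the original entries $i+1,\dots,i+p$. So the general case follows by rotation.
\end{proof}

\begin{corollary}\label{corollary: intervals}
Let $\mu^I_k(T)$ be the number of columns of $T$ with at least $k$ entries in $I$. If $c_{S,T}\neq0$, then $\lambda^I(S)\dom\mu^I(T)$ for every interval $I$.
\end{corollary}

\begin{proof}
Every word occurring in $v_T$ has distinct letters on each column, so $v_T\in F(I,\mu^I(T))$.
\end{proof}

Initial intervals give back dominance order, and the others give new conditions. For example $S=123123$ is dominated by $T=112323$, but the interval $\{3,4\}$ shows that $c_{S,T}=0$.

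\section{Webs and the dual canonical basis}\label{section: canonical}

From now on $r=3$. In this section we recall what we need about the dual canonical basis, and then bound its coefficients near the top of dominance order.

Divide the positions into consecutive intervals, called \emph{blocks} and numbered $1,\dots,M$. A word is \emph{sorted} if it weakly decreases on each block. Let $\pi$ be the linear map to a polynomial ring given by
\[
\pi(x^u)=X^u=\prod_pX_{J(p),u_p},
\]
where $J(p)$ is the block containing $p$. Each such monomial comes from exactly one sorted word. Two sorted words can be compared in dominance order by looking only at the ends of the blocks.

The quantum matrix algebra over $\ZZ[q^{\pm1/2}]$ has generators $X_{J,a}$ and the following relations, for $J<K$ and $a<b$:
\begin{gather*}
X_{J,c}X_{K,c}=qX_{K,c}X_{J,c},\qquad X_{L,a}X_{L,b}=qX_{L,b}X_{L,a},\qquad X_{J,b}X_{K,a}=X_{K,a}X_{J,b},\\
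X_{J,a}X_{K,b}-X_{K,b}X_{J,a}=(q-q^{-1})X_{J,b}X_{K,a}.
\end{gather*}
Its bar involution inverts $q$, fixes the generators, and reverses products. For sorted $u'$ let $X_q^{u'}$ be the lexicographically ordered monomial, scaled by a power of $q$ so that
\[
\overline{X_q^{u'}}=X_q^{u'}+\sum_{u\vartriangleleft u'}\rho_{u,u'}X_q^{u}.
\]
The dual canonical basis consists of the unique bar-invariant elements $X_q^{u'}+\sum_{u\vartriangleleft u'}p_{u,u'}X_q^u$ in which each $p_{u,u'}$ involves only positive powers of $q$. Let $B_{u'}$ be the value of this element at $q=1$. When all blocks are single positions we write $b_{u'}$ instead, and regard it as a combination of the $x^u$. We use three known facts.
\begin{enumerate}
\item[(D1)] We have $b_{u'}=\sum_{u\dom u'}(-1)^{\inv(u)-\inv(u')}g_{u,u'}x^u$ with integers $g_{u,u'}\geq0$ and $g_{u',u'}=1$. The $g_{u,u'}$ are values of parabolic Kazhdan--Lusztig polynomials \cite{FrKK}, \cite[Section 4]{Br}, whose coefficients are nonnegative \cite{KaT}.
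\item[(D2)] The $b_S$ with $S$ standard form a basis of the Specht module, and
\[
w_U=\sum_{S\text{ standard}}(-1)^{\inv(S)-\inv(U)}a_{S,U}\,b_S
\]
with integers $a_{S,U}\geq0$ and $a_{U,U}=1$. Indeed webs give projective modules over the $\mathfrak{sl}_3$ web algebra, and the indecomposable projectives give the dual canonical basis \cite[Section 5]{MPT}; see also \cite{KK,Ma,Tu}. (In those papers webs have nonnegative tensor coefficients. The substitution $x^u\mapsto(-1)^{\inv(u)}x^u$ converts that convention to ours.)
\item[(D3)] We have $\pi(b_u)=B_u$ if $u$ is sorted and $\pi(b_u)=0$ otherwise \cite{Br}.
\end{enumerate}

The first two facts mean that there is no cancellation when a web is expanded in this basis.

\begin{lemma}\label{lemma: summands}
If $a_{S,U}>0$, then $A(G_U,S)>0$, and $\lambda^I(S)\dom\lambda^I(U)$ for every interval $I$.
\end{lemma}

\begin{proof}
By (D1) and (D2) we have $A(G_U,u)=\sum_Sa_{S,U}\,g_{u,S}$. So every word occurring in $b_S$ occurs in $w_U$, which gives the first claim.

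Put $\mu=\lambda^I(U)$. The same observation, with Lemma \ref{lemma: intervals}, shows that $F(I,\mu)$ contains $b_S$. It also shows that $F(I,\mu)$ contains every $b_V$ with $\lambda^I(V)\dom\mu$. Counting dimensions, the latter vectors form a basis of $F(I,\mu)$, so $b_S$ is one of them.
\end{proof}

For the rest of the paper let
\[
T=1^n2^n3^n,
\]
the largest word in dominance order. We call the three runs of $T$ \emph{sides} $1$, $2$ and $3$. A \emph{defect} of a word $u$ is a position where $u$ differs from $T$. It is \emph{high} or \emph{low} according as the letter of $u$ is larger or smaller than that of $T$. Put
\[
d(u)=\sum_{p\in\{n,2n\}}\ \sum_{k=1,2}\bigl(H_k^p(T)-H_k^p(u)\bigr).
\]
This weakly increases as $u$ moves down. Sides $1$ and $3$ together have at most $d(u)$ defects, and side $2$ has no more defects than they do. So $u$ has at most $2d(u)$ defects.

\begin{proposition}\label{proposition: growth}
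Suppose that each of the $M$ blocks lies in a single side, and let $u\dom u'$ be sorted words with $d(u)\leq d_0$. Then
\begin{enumerate}
\item the coefficient of $X^u$ in $B_{u'}$ is $O(n^{d(u)-d(u')})$;
\item the coefficient of $B_u$ in $\pi(v_T)$ is $O(n^{d(u)})$.
\end{enumerate}
The implied constants depend only on $M$ and $d_0$.
\end{proposition}

\begin{proof}
The number of sorted words with $d\leq d_0$ is bounded in terms of $M$ and $d_0$, and we may discard all other words. Let $\|f\|$ be the sum of the absolute values of the coefficients of a Laurent polynomial $f$. We first show that
\begin{equation}\label{equation: rho}
\|\rho_{u,u'}\|=O(n^{d(u)-d(u')}).
\end{equation}

Up to a power of $q$, the element $\overline{X_q^{u'}}$ is a product of at most $3M$ powers of generators in reverse order. We sort it by exchanging adjacent factors. Each exchange contributes only a power of $q$, unless the factors are powers of $D=X_{K,b}$ and $C=X_{J,a}$ with $J<K$ and $a<b$. In that case put $Z=X_{J,b}X_{K,a}$. The relations give $CZ=q^2ZC$ and $ZD=q^2DZ$, and hence
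\[
DC^s=C^sD-q(1-q^{-2s})C^{s-1}Z,\qquad D^tC=CD^t-q(1-q^{-2t})ZD^{t-1}.
\]
Iterating whichever identity requires fewer steps, we obtain
\[
D^tC^s=\sum_{j\geq0}\gamma_j\,C^{s-j}Z^jD^{t-j},\qquad \gamma_0=1,\qquad\|\gamma_j\|\leq(2\min(s,t))^j .
\]

A term with $j\geq1$ strictly lowers the sorted word. If $J$ and $K$ lie in different sides, it raises $d$ by at least $j$, and $\|\gamma_j\|\leq(2n)^j$. If they lie in the same side, then one of the letters $a,b$ is a defect there. So $\min(s,t)\leq2d_0$ and $\|\gamma_j\|=O(1)$. Each branch of the computation contains a bounded number of lowering steps, and therefore a bounded number of factors and of exchanges. This proves \eqref{equation: rho}.

Bar invariance says that
\[
p_{u,u'}-\overline{p_{u,u'}}=\sum_{u\vartriangleleft u''\dom u'}\rho_{u,u''}\,\overline{p_{u'',u'}},
\]
where $p_{u',u'}=1$. The two polynomials on the left have no exponent in common. So induction and \eqref{equation: rho} give $\|p_{u,u'}\|=O(n^{d(u)-d(u')})$, which proves (1).

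The inverse of a unitriangular matrix of bounded size satisfying these estimates also satisfies them. For (2) it is therefore enough to show that the coefficient of $X^u$ in $\pi(v_T)$ is $O(n^{d(u)})$. A term of $v_T$ is a choice of one permutation in each of the $n$ columns, and each nontrivial permutation adds at least $1$ to $d$. So only $O(n^{d(u)})$ terms can contribute.
\end{proof}

\section{Colorings of flat webs}\label{section: flat}

We now show that the web $G_T$ is far from satisfying the bounds of Proposition \ref{proposition: growth}. We begin with a constraint on boundary words that holds for a larger class of webs. Throughout this section we direct the edges so that all labels are $1$. Each edge then has a single color.

\begin{definition}
The web $G_U$ is \emph{flat} if, in its leading coloring, the colors $1,2,3$ appear counterclockwise around every interior vertex.
\end{definition}

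\begin{lemma}\label{lemma: flat}
Suppose that $U$ has no arc $(i,j)$ of type $2$ and arc $(k,l)$ of type $1$ with $i<k<j<l$. Then $G_U$ is flat. In particular $G_T$ is flat.
\end{lemma}

\begin{proof}
In the leading coloring, arcs of type $1$ have color $1$, arcs of type $2$ have color $3$, and all other edges have color $2$. The vertex above a letter $2$ has color $2$ below it, color $3$ to its right and color $1$ to its left, as required.

By hypothesis, at every crossing the arc of type $1$ starts further left. So it runs from upper left to lower right, and the rung is vertical. Reading counterclockwise from the rung gives $2,3,1$ at both of its ends.
\end{proof}

On the plane spanned by $\ZZ^3/\ZZ(1,1,1)$ we use the inner product $\langle e_a,e_b\rangle=[a=b]-\frac13$, where the bracket is $1$ or $0$ according as its condition holds or fails. We also use the alternating form with $\omega(e_1,e_2)=\omega(e_2,e_3)=\omega(e_3,e_1)=1$. The roots $\alpha=e_1-e_2$ and $\beta=e_2-e_3$ have $\omega(\alpha,\beta)=3$. For words $u$ and $u'$ put
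\begin{align*}
\Phi(u,u')&=\sum_{p<p'}\bigl([u_p=u'_{p'}]-[u'_p=u_{p'}]\bigr),\\
\Delta(u,u')&=\frac13\sum_{p<p'}\omega\bigl(e_{u_p}-e_{u'_p},\ e_{u_{p'}}-e_{u'_{p'}}\bigr).
\end{align*}
If $u$ and $u'$ differ in $l$ positions, then $\Delta(u,u')\leq\binom l2$.

\begin{lemma}\label{lemma: Stokes}
If $G_U$ is flat and $A(G_U,u)>0$, then $|\Phi(U,u)|\leq\Delta(U,u)$.
\end{lemma}

\begin{proof}
Fix a coloring with boundary word $u$. For each face $F$ let $h(F)$ be the pair consisting of its height in the leading coloring and its height in this coloring. Let $\Omega$ be any alternating bilinear form on such pairs.

For each interior vertex, add up $\Omega(h(F),h(F'))$ over the three steps $F\to F'$ of a small counterclockwise loop around it. Now sum over all interior vertices. The two contributions of each interior edge cancel, and the boundary edges leave
\[
\sum_{p<p'}\Omega\bigl((e_{U_p},e_{u_p}),(e_{U_{p'}},e_{u_{p'}})\bigr).
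\]

At a given vertex let $\sigma\in S_3$ send the leading color of each edge to its new color. By flatness, the three steps around the vertex are $(e_c,e_{\sigma(c)})$ for $c=1,2,3$ in this cyclic order, up to a common sign. They sum to zero, so the vertex contributes $\Omega\bigl((e_1,e_{\sigma(1)}),(e_2,e_{\sigma(2)})\bigr)$.

Take first $\Omega((x,y),(x',y'))=\langle x,y'\rangle-\langle y,x'\rangle$. The total is $\Phi(U,u)$, and a vertex contributes $\pm1$ if $\sigma$ is a $3$-cycle and $0$ otherwise. Take next $\Omega((x,y),(x',y'))=\frac13\omega(x-y,x'-y')$. The total is $\Delta(U,u)$, and a vertex contributes $1$ if $\sigma$ is a $3$-cycle and $0$ otherwise. The inequality follows.
\end{proof}

We number the positions within each side from $1$ to $n$. Then $\Phi(T,u)$ is a sum over the defects of $u$:
\begin{equation}\label{equation: Phi}
\Phi(T,u)=\sum_{\text{defects at }t}(1-2t)+2n\cdot\#\{\text{low defects}\}.
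\end{equation}
To see this, note that a letter at position $t$ of some side contributes the number of equal letters of $T$ to its left minus the number to its right. This is $2t-1-n$ for the letter of $T$ itself, $-n$ for a larger letter, and $n$ for a smaller letter. Subtracting $\Phi(T,T)=0$ gives \eqref{equation: Phi}.

We now choose the places where our words will have defects. Fix $m\geq4$ and put $\epsilon=1/(100m)$. For $1\leq i\leq m$ choose real numbers
\[
\hat s_i\approx\frac i{3m},\qquad \hat t_i\approx\frac i{3m},\qquad \hat s'_i\approx1-\frac i{3m}+\epsilon,\qquad \hat t'_i\approx1-\frac i{3m}-\epsilon ,
\]
with errors much smaller than $\epsilon/m^3$. We require that these $4m$ numbers $\hat z$ have sum exactly $2m$ and are otherwise generic, in the following sense:
\begin{equation}\label{equation: generic}
\text{if the integers $k_z$ are not all equal, then }\sum_zk_z\hat z\notin\ZZ .
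\end{equation}
This holds as soon as $1$ and all but one of the $\hat z$ are linearly independent over $\mathbb{Q}$.

From now on $n$ is large, and all implied constants depend only on these choices. Choose integers $z=\hat zn+O(1)$, called \emph{marks}, with
\begin{equation}\label{equation: sum of marks}
\sum_{i=1}^m(s_i+t_i+s'_i+t'_i)=2m(n+1)+m^2 .
\end{equation}
We place the $s_i$ on side $1$, the $t_i$ and $s'_i$ on side $2$, and the $t'_i$ on side $3$. Every $t_i$ comes before every $s'_j$. Cut each side just before each of its marks to obtain $4m+3$ blocks.

Let $u^*$ be the word whose defects are a $2$ at each $s_i$, a $3$ at each $t_i$, a $1$ at each $s'_i$, and a $2$ at each $t'_i$.

\begin{lemma}\label{lemma: no cancellation}
The coefficient of $X^{u^*}$ in $\pi(w_T)$ is $\pm A(G_T,u^*)$.
\end{lemma}

\begin{proof}
A word $u$ with $X^u=X^{u^*}$ is obtained from $u^*$ by moving each defect weakly to the right within its block. The nonzero differences $e_{T_p}-e_{u_p}$ are, in order, $m$ copies each of $\alpha$, $\beta$, $-\alpha$ and $-\beta$. So $\Delta(T,u)=2m^2$.

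By \eqref{equation: Phi} and \eqref{equation: sum of marks} we have $\Phi(T,u^*)=-2m^2$, and moving a defect to the right strictly decreases $\Phi$. Lemma \ref{lemma: Stokes} therefore gives $A(G_T,u)=0$ unless $u=u^*$.
\end{proof}

\begin{figure}[h]
\begin{tikzpicture}[scale=0.7]
\draw[thick] (-1,1)--(1,-1);
\draw[thick] (-1,1)--(-1,2.6) node[above] {\small $y_1=P_{i,j}$};
\draw[thick] (-1,1)--(-3.8,1) node[left] {\small $y_2=Q_{i-1,j}$};
\draw[thick] (1,-1)--(1,-2.6) node[below] {\small $y_1=P_{i,j-1}$};
\draw[thick] (1,-1)--(3.8,-1) node[right] {\small $y_2=Q_{i,j}$};
\node at (-1.8,-1.2) {$K_{i-1,j-1}$};
\node at (1.6,1.1) {$K_{i,j}$};
\node at (-2.5,1.9) {$K_{i-1,j}$};
\node at (2.5,-1.9) {$K_{i,j-1}$};
\end{tikzpicture}
\caption{Four cells near a crossing. The diagonal wall is $y_1+y_2=R_{i,j}$.}\label{figure: crossing}
\end{figure}

\begin{proposition}\label{proposition: many colorings}
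There is a constant $\delta_0>0$ such that $A(G_T,u^*)\geq\delta_0n^{(m-1)^2}$ for all large $n$.
\end{proposition}

\begin{proof}
Use the coordinates $y_1=\langle y,\alpha\rangle$ and $y_2=\langle y,\beta\rangle$ on the triangular lattice $\ZZ^3/\ZZ(1,1,1)$. In them $e_1=(1,0)$, $e_2=(-1,1)$ and $e_3=(0,-1)$. Consider the lattice triangle $y_1,y_2\geq0$, $y_1+y_2\leq n$. Its dual web has only hexagonal interior faces, so it is non-elliptic. The identity map is the height function of a coloring of this web with boundary word $T$. Since $T$ is the largest word, (W2) shows that the web is $G_T$. Colorings of $G_T$ thus correspond to maps $h$ on the triangle with $h(0)=0$ and $h(y+e_c)-h(y)\in\{e_1,e_2,e_3\}$ along every edge.

Let $(\ell_{ij})$ be an $m\times m$ matrix of positive integers with
\[
\text{$i$th row sum }s_i+s'_i-n-1,\qquad\text{$j$th column sum }n+1+m-t_j-t'_j .
\]
These conditions are consistent by \eqref{equation: sum of marks}, and every row and column sum is very close to $\epsilon n$. We may choose the entries with $i,j<m$ freely in a small range around $\epsilon n/m$, of length proportional to $n$. The remaining entries are then determined and positive. So there are at least $\delta_0n^{(m-1)^2}$ such matrices. We construct a different coloring from each.

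Put $P_{i,0}=s_i$ and $Q_{0,j}=n+1-t'_j$, and for $1\leq i,j\leq m$ put
\[
P_{i,j}=P_{i,j-1}-\ell_{ij},\qquad Q_{i,j}=Q_{i-1,j}-\ell_{ij}+1,\qquad R_{i,j}=P_{i,j}+Q_{i-1,j}=P_{i,j-1}+Q_{i,j}-1 .
\]
Then $P_{i,m}=n+1-s'_i$ and $Q_{m,j}=t_j$. For $0\leq i,j\leq m$ let the \emph{cell} $K_{i,j}$ be the set of lattice points with
\[
P_{i,j}\leq y_1<P_{i+1,j},\qquad Q_{i,j}\leq y_2<Q_{i,j+1},\qquad R_{i,j}\leq y_1+y_2<R_{i+1,j+1},
\]
where we omit any inequality involving an undefined number.

We claim that the cells partition the lattice. Each $P_{i,j}$ is within $2\epsilon n$ of $in/(3m)$, and each $Q_{i,j}$ is within $2\epsilon n$ of $jn/(3m)$. These bands are much narrower than the gaps between them. So the plane is covered by $m^2$ overlapping regions, each of which meets only the four cells around one crossing of bands (Figure \ref{figure: crossing}). In the region of crossing $(i,j)$ the conditions reduce to
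\begin{align*}
K_{i,j-1}&:\ y_1\geq P_{i,j-1},\ y_2<Q_{i,j}; & K_{i-1,j-1}&:\ y_1<P_{i,j-1},\ y_2<Q_{i-1,j},\ y_1+y_2<R_{i,j};\\
K_{i-1,j}&:\ y_1<P_{i,j},\ y_2\geq Q_{i-1,j}; & K_{i,j}&:\ y_1\geq P_{i,j},\ y_2\geq Q_{i,j},\ y_1+y_2\geq R_{i,j}.
\end{align*}
These four sets are disjoint. Take a lattice point in neither set on the left. The two formulas for $R_{i,j}$ show that it lies in $K_{i-1,j-1}$ if $y_1+y_2<R_{i,j}$, and in $K_{i,j}$ otherwise. This proves the claim. Also no lattice edge joins $K_{i,j-1}$ to $K_{i-1,j}$, because $\ell_{ij}\geq1$.

Define $D(y)=i\alpha+j\beta$ for $y\in K_{i,j}$, and put $h(y)=y-D(y)$. Suppose that $y$ and $y+e_c$ lie in different cells. By the previous paragraph $\gamma=D(y+e_c)-D(y)$ is one of $\pm\alpha$, $\pm\beta$, $\pm(\alpha+\beta)$. The defining inequalities show that $\langle\,\cdot\,,\gamma\rangle$ is larger on the second cell than on the first. Thus $\langle e_c,\gamma\rangle>0$, so $\gamma=e_c-e_{c'}$ for some $c'$, and $h(y+e_c)-h(y)=e_{c'}$. Hence $h$ defines a coloring.

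The boundary of the triangle passes through the cells
\[
K_{0,0},\dots,K_{m,0},\dots,K_{m,m},\dots,K_{0,m},\dots,K_{0,0}.
\]
Along it $D$ changes by $\alpha$ at each $s_i$, by $\beta$ at each $t_j$, by $-\alpha$ at each $s'_i$, and by $-\beta$ at each $t'_j$. So the boundary word is $u^*$. Finally all the crossings lie inside the triangle, so $h$ determines the numbers $P_{i,j}$ and hence the matrix.
\end{proof}

\section{Negative entries in the transition matrix}\label{section: negative}

We keep the marks and blocks of the previous section. Let $S$ be the word obtained from $u^*$ by moving each low defect one step to the left. Its defects are
\[
\text{a $2$ at each $s_i$,}\qquad\text{a $3$ at each $t_i$,}\qquad\text{a $1$ at each $s'_i-1$,}\qquad\text{a $2$ at each $t'_i-1$.}
\]
This word is sorted, and it is standard for large $n$. Let $u^\circ$ be the sorted word with $X^{u^\circ}=X^{u^*}$. Then $u^\circ\dom S$ and $d(u^\circ)=d(S)=2m$.

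We will show that $b_S$ occurs with large multiplicity in $w_T$ and occurs in no other web except $w_S$. Both claims rest on the following consequence of genericity.

\begin{lemma}\label{lemma: generic}
Let $U$ be a sorted standard word with $u^\circ\dom U$.
\begin{enumerate}
\item $U$ has at most $m$ defects on each of sides $1$ and $3$, all of them $2$'s, and at most $4m$ defects in total. Each defect is within $4m$ of a mark, or is a $1$ within $4m$ of the end of side $2$.
\item Fix a constant $C$. If $n$ is large, $|\Phi(T,U)|\leq C$ and $U\neq T$, then $U$ has exactly one defect near each mark and no others. In this case side $2$ has $m$ defects of each kind, and $U=S$ if the defects near $t_1,\dots,t_m$ are all $3$'s.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence of (1) follows by comparing $H_k^n$ and $H_k^{2n}$ for $U$ and $u^\circ$. Since $U$ is sorted, its high defects begin blocks and its low defects end blocks. Since $u^\circ\dom U$, the first blocks of sides $1$ and $2$ contain no high defects. The last block of side $3$ contains no low defects because a standard word ends in $3$. This proves (1).

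Let $k_z$ be the number of defects near the mark $z$. By \eqref{equation: Phi},
\[
\Phi(T,U)=2n\Bigl(\nu-\sum_zk_z\hat z\Bigr)+O(1)
\]
for some bounded integer $\nu$. There are finitely many possibilities for the $k_z$. So for large $n$ the bound on $\Phi$, together with \eqref{equation: generic}, forces all the $k_z$ to be equal. There are $4m$ marks, so their common value is $0$ or $1$.

If it is $0$, then sides $1$ and $3$ have no defects and $U=T$. If it is $1$, these are all the defects. Sides $1$ and $3$ then each have $m$ of them, so side $2$ has $m$ letters $1$ and $m$ letters $3$. A sorted word is determined by the letters of its defects at the marks, which gives the last claim.
\end{proof}

\begin{lemma}\label{lemma: large multiplicity}
There is a constant $\delta_1>0$ such that $a_{S,T}\geq\delta_1n^{(m-1)^2}$ for all large $n$.
\end{lemma}

\begin{proof}
By (D2) and (D3) we have $\pi(w_T)=\sum_U\pm a_{U,T}B_U$, summed over sorted standard words $U$. Suppose that a word $U\neq T$ contributes to the coefficient of $X^{u^\circ}$. Then $u^\circ\dom U$ and $a_{U,T}>0$. Lemma \ref{lemma: summands} gives $A(G_T,U)>0$, so $|\Phi(T,U)|\leq\binom{4m}2$ by Lemma \ref{lemma: Stokes}. By Lemma \ref{lemma: generic}, $U$ has one defect at each mark.

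Let $I$ run from position $s_m+1$ of side $1$ through position $t_m$ of side $2$. Since $t_m<n-s_m$, we have $\lambda^I(T)=(n-s_m,t_m)$. By Lemma \ref{lemma: intervals} a word occurring in $w_T$ has at most $n-s_m$ letters $1$ in $I$. The word $U$ already has that many on side $1$. So its defects near $t_1,\dots,t_m$ are all $3$'s, and $U=S$.

Thus only $B_T$ and $B_S$ contribute. By Proposition \ref{proposition: growth} the coefficient of $X^{u^\circ}$ is $O(n^{2m})$ in $B_T$ and $O(1)$ in $B_S$. By Lemma \ref{lemma: no cancellation} and Proposition \ref{proposition: many colorings},
\[
\delta_0n^{(m-1)^2}\leq O(n^{2m})+a_{S,T}\cdot O(1).
\]
The claim follows because $(m-1)^2>2m$ for $m\geq4$.
\end{proof}

\begin{lemma}\label{lemma: no other web}
For large $n$, if $a_{S,U}>0$ then $U=S$ or $U=T$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma: summands} we have $A(G_U,S)>0$, so $S\dom U$. We also have $\lambda^I(S)\dom\lambda^I(U)$ for every interval $I$. We apply this to three kinds of intervals.

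First let $I$ consist of two adjacent positions in a block. Then $\lambda^I(S)=(2)$, so $\lambda^I(U)=(2)$ and $U$ weakly decreases on $I$. Thus $U$ is sorted and Lemma \ref{lemma: generic}(1) applies. Moreover $U$ has no $1$ in the last block of side $2$, since $S\dom U$ and every $1$ of $S$ comes before that block. So all defects of $U$ are near marks.

Next let $I$ consist of the $10m$ positions before a mark $z$ and the $10m$ positions starting at $z$. Suppose $U$ has $k_z$ defects there. A weakly decreasing subsequence that uses a defect must omit at least $6m$ other letters. So the first row of $\lambda^I(U)$ has length $|I|-k_z$, while that of $\lambda^I(S)$ has length $|I|-1$. Hence $k_z\leq1$.

Finally let $I$ be side $2$. There $S$ has no subsequence $1,2,3$, so $\lambda^I(S)$ and hence $\lambda^I(U)$ have at most two rows. Defects at different marks have a $2$ between them. So on side $2$ of $U$ every $3$ comes before every $1$.

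We claim that $G_U$ is flat. Otherwise Lemma \ref{lemma: flat} gives an arc $(i,j)$ of type $2$ and an arc $(k,l)$ of type $1$ with $i<k<j<l$. A $3$ on side $2$ is matched with the $2$ just before it, and a $1$ on side $2$ is matched with the $2$ just after it. Neither arc can be of this short kind. So $k$ is on side $1$ and $j$ is on side $3$, which makes $i$ a defect on side $1$ and $l$ a defect on side $3$.

Every arc of type $2$ that passes over $(i,j)$ starts at a defect before $i$, so there are fewer than $m$ of them. Their number is also the number of $3$'s after $j$ minus the number of $2$'s after $j$. This grows linearly with $n$, because $j<l$ and $l$ is next to a mark. The contradiction proves the claim.

Lemma \ref{lemma: Stokes} now gives $\Phi(U,S)=O(1)$. The function $\Phi$ is an alternating bilinear form in the sequences of vectors $e_{u_p}$, and both $U$ and $S$ have boundedly many defects. Hence
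\[
\Phi(U,S)=\Phi(T,S)-\Phi(T,U)+O(1).
\]
Also $\Phi(T,S)=O(1)$ by \eqref{equation: Phi} and \eqref{equation: sum of marks}. So $\Phi(T,U)=O(1)$. Since the $3$'s on side $2$ precede the $1$'s, Lemma \ref{lemma: generic}(2) shows that $U=T$ or $U=S$.
\end{proof}

We can now prove our second main theorem.

\begin{theorem}\label{theorem: negative}
For every $m\geq4$ there is a constant $\delta>0$ such that, for all sufficiently large $n$, the transition matrix from the Specht basis to the non-elliptic $\mathfrak{sl}_3$ web basis for the shape $(n,n,n)$ has an entry
\[
c_{S,T}\leq-\delta\,n^{(m-1)^2}.
\]
The same entry occurs in the transition matrix for the $\mathfrak{sl}_r$ webs of Section \ref{section: preliminaries} and the $r\times n$ rectangle, for every $r>3$.
\end{theorem}

\begin{proof}
Expand $v_T=\sum_Uc_{U,T}w_U$ in the dual canonical basis. By Lemma \ref{lemma: no other web}, and since $\inv(T)=0$, the coefficient of $b_S$ is
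\[
c_{S,T}+(-1)^{\inv(S)}a_{S,T}.
\]
As $S$ is sorted, (D3) shows that this is also the coefficient of $B_S$ in $\pi(v_T)$. So it is $O(n^{2m})$ by Proposition \ref{proposition: growth}.

To find the sign we count the inversions of $S$. The numbers of inversions formed by the letters $(2,1)$, $(3,2)$ and $(3,1)$ are respectively
\[
mn-m^2+\sum_i(s'_i-1-s_i),\qquad mn-m^2+\sum_i(t'_i-1-t_i),\qquad m^2 .
\]
By \eqref{equation: sum of marks} their sum is even. Therefore $c_{S,T}=-a_{S,T}+O(n^{2m})$, and Lemma \ref{lemma: large multiplicity} gives the bound.

Now let $r>3$. For a word $u$ in three letters write $u^+=u\,4^n\cdots r^n$. Every standard word between $S^+$ and $T^+$ has the form $U^+$, and the coefficient of $x^{U^+}$ in $v_{T^+}$ equals that of $x^U$ in $v_T$. The triangular system \eqref{equation: system} determines the entries on this interval. So it suffices to show that $A(G_{U^+},u^+)=A(G_U,u)$.

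For a coloring of $G_{U^+}$ with boundary word $u^+$, equality holds in \eqref{equation: cut} for all $k\geq3$. Thus arcs of type $l\geq3$ carry the subset $[l]$ throughout, and arcs of types $1$ and $2$ carry subsets of $[3]$. The subset on an arc of type $1$ or $2$ is then unchanged where it crosses an arc of type $l\geq3$. Deleting the latter arcs is therefore a bijection onto the colorings of $G_U$ with boundary word $u$. Hence $c_{S^+,T^+}=c_{S,T}$.
\end{proof}

\begin{remark}
The negative entries do not depend on our sign conventions. Suppose that changing the signs of some Specht vectors and some webs made the matrix nonnegative. The diagonal forces $v_U$ and $w_U$ to receive the same sign. The positive entries of Theorem \ref{theorem: exact order} then force all signs to agree, because the dominance order is connected. So the matrix would be unchanged.
\end{remark}

Our argument is asymptotic, and for $r\geq4$ it concerns the webs built from arcs. We close with the questions that this leaves open.

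\begin{question}
What is the least $n$ for which the $\mathfrak{sl}_3$ transition matrix has a negative entry? Does Theorem \ref{theorem: negative} also hold for the rotation-invariant $\mathfrak{sl}_4$ web basis of \cite{GPPSS}?
\end{question}

\end{document}
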